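# Inverse mean curvature flow under Ricci lower bounds: the sharp existence criterion and a local gradient estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete manifold with $\mathrm{Ric}\ge0$ carries a proper weak inverse mean curvature flow if and only if its volume growth is superlinear. The flow from a point then satisfies $e^w\asymp|B_r|/r$ and $|\nabla w|\le C/r$, with constants depending only on the dimension. This removes the reverse doubling hypothesis of Mari–Rigoli–Setti and Benatti–Mari–Rigoli–Setti–Xu. The main tool is a local Cheng–Yau estimate for $p$-harmonic functions that is uniform as $p\to1$ and needs only a Ricci lower bound. We also prove that a Sobolev inequality implies decay of the $p$-Green kernel uniformly as $p\to1$.

## 1. Introduction

Throughout, $M^n$ is complete, connected and noncompact, with $n\ge2$. Fix $o\in M$ and put $r=d(o,\cdot)$, $V(s)=|B_s(o)|$ and $\sigma=|\mathbb S^{n-1}|$.

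Following Huisken and Ilmanen [HI], a locally Lipschitz function $w$ is a *weak inverse mean curvature flow* (IMCF) if
$$\int_K\big(|\nabla w|+w|\nabla w|\big)\le\int_K\big(|\nabla\psi|+\psi|\nabla w|\big)$$
for every locally Lipschitz $\psi$ that equals $w$ outside a compact subset $K$ of the domain. It is *proper* if $w\to+\infty$ at infinity. A *flow from* a bounded open set $E$ is a locally Lipschitz function $w_E$ on $M$ with $E=\{w_E<0\}$ that is a weak IMCF outside $\overline E$. A *core* is a weak IMCF on $M\setminus\{o\}$ with $w-\log(\sigma r^{n-1})\to0$ at $o$.

If $u>0$ is $p$-harmonic, then $w=(1-p)\log u$ solves
$$\operatorname{div}(|\nabla w|^{p-2}\nabla w)=|\nabla w|^p.\tag{E$_p$}$$
R. Moser [Mo] obtained weak IMCFs by letting $p\to1$.

### Previous results

**Existence.** Huisken and Ilmanen assume that a proper subsolution exists. Kotschwar and Ni [KN] use hypotheses on sectional curvature and volume growth. The main theorems of Mari, Rigoli and Setti [MRS, Theorems 1.3, 1.4] give a proper core in two settings.

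The first is a Ricci lower bound together with the Sobolev inequality
$$\|\psi\|_{n/(n-1)}\le S_1\|\nabla\psi\|_1\qquad(\psi\in\mathrm{Lip}_c(M)).\tag{1.1}$$
The second is $\mathrm{Ric}\ge0$ together with reverse doubling:
$$V(t)/V(s)\ge c\,(t/s)^b\quad\text{for all }t\ge s>0\text{ and some }b>1.\tag{RD}$$
In the second setting they also obtain $|\nabla w|\le(n-1)(e^w/\sigma)^{-1/(n-1)}$, and a lower bound for $w$ with constants depending on $b$ and $c$.

Benatti, Mari, Rigoli, Setti and Xu [BMRSX] found a gap in the Green kernel estimate [MRS, Theorem 3.6] on which both theorems rest. They reproved the second theorem, still assuming (RD), along with its version for doubling manifolds with a Poincaré inequality. They also constructed a proper core with optimal growth under (1.1) alone. They list the Green kernel estimate itself as open [BMRSX, §1.1].

Xu [Xu] proved existence under conditions on the isoperimetric profile, which force $\inf_x|B_1(x)|>0$. He also noted that superlinear volume growth is necessary.

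**Local gradient estimates.** The estimates of [HI] and [KN] need, respectively, a Hessian bound for a distance-like function and a sectional curvature bound. The estimate of Wang and Zhang [WZ] needs only a Ricci bound, but it degenerates as $p\to1$. The introduction of [MRS] describes a local estimate for the Huisken–Ilmanen regularized equation under a Ricci bound alone as an open and challenging problem. The recent estimates of Chen–Lien [CL] and Li–Xu [LX] still assume a sectional curvature bound or a Hessian comparison.

### New results

**Theorem A.** *Suppose $\mathrm{Ric}\ge0$. The following are equivalent.*

* *(a) $\limsup_{s\to\infty}V(s)/s=\infty$.*
* *(b) There is a proper core.*
* *(c) There is a proper flow from some (equivalently, every) nonempty smooth bounded open set.*

*In this case the proper core $w$ is unique. With $C=C(n)$, it satisfies*
$$C^{-1}\frac{V(r)}r\le e^w\le C\,\frac{V(r)}r,\tag{1.2}$$
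$$|\nabla w|\le\min\Big\{\frac Cr,\ (n-1)\big(e^w/\sigma\big)^{-\frac1{n-1}}\Big\}\quad\text{a.e.}\tag{1.3}$$
*The proper flow from a smooth bounded open set $E\ni o$ satisfies, outside $\overline E$,*
$$w-\max_{\partial E}w\le w_E\le w-\min_{\partial E}w,\qquad|\nabla w_E|\le\frac C{d(\cdot,E)}\ \text{ a.e.}\tag{1.4}$$

The estimates are new even under (RD). Their constants depend on neither $b$, $c$ nor $V(1)$. Moreover, if $V(s)\asymp s^b$ at infinity with $1<b<n$, the known gradient bound has order $r^{-(b-1)/(n-1)}$. Ours has order $1/r$, which is optimal by (1.2).

The main analytic result is the following. It needs no lower bound on volume.

**Theorem B.** *Let $1\le p\le2$ and $\kappa\ge0$, and suppose $\mathrm{Ric}\ge-(n-1)\kappa^2$ on $B_R(x_0)$. Let $w\in C^1(B_R(x_0))$ be smooth and solve $(\mathrm E_p)$ on $\{\nabla w\ne0\}$. Then*
$$|\nabla w|(x_0)\le C(n)\,(R^{-1}+\kappa).$$

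**Corollary C.** *Under the same curvature assumption, each of the following quantities is at most $C(n)(R^{-1}+\kappa)$ a.e. on $B_{R/2}(x_0)$:*

1. *$(p-1)|\nabla\log u|$, where $u>0$ is $p$-harmonic on $B_R(x_0)$ and $1<p\le2$;*
2. *$|\nabla w|$, where $\varepsilon>0$ and $w$ is a smooth solution on $B_R(x_0)$ of the regularized equation*
$$\operatorname{div}\frac{\nabla w}{\sqrt{\varepsilon^2+|\nabla w|^2}}=\sqrt{\varepsilon^2+|\nabla w|^2};$$
3. *$|\nabla w|$, where $w$ is a weak IMCF on $B_R(x_0)$.*

Item 2 solves the problem raised in [MRS]. Item 3 in full generality uses an approximation theorem from the preprint [CL]. Nothing else here depends on that theorem.

The existence criterion also holds without curvature hypotheses. Consider the conditions, for all balls and all Lipschitz $f$,
$$|B_{2s}(x)|\le C_D|B_s(x)|,\qquad\frac1{|B_s(x)|}\int_{B_s(x)}|f-f_{B_s(x)}|\le\frac{C_P\,s}{|B_{2s}(x)|}\int_{B_{2s}(x)}|\nabla f|,\tag{PI}$$
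where $f_B$ is the mean of $f$ on $B$. They hold with dimensional constants when $\mathrm{Ric}\ge0$.

**Theorem D.** *Assume (PI). Then (b) and (c) are each equivalent to $\lim_{s\to\infty}V(s)/s=\infty$. In this case the unique proper core satisfies*
$$C^{-1}\Theta(r)\le e^w\le C\,\Theta(r),\qquad\Theta(s):=\inf_{t\ge s}\frac{V(t)}t,\qquad C=C(C_D,C_P).$$

Finally, we prove the estimate left open in [BMRSX], for $p<n$ and up to the value of the constant.

**Theorem E.** *Let $1<p\le p_0<n\le N$, let $\Omega\ni o$ be a domain, and let $\eta$ be a positive nondecreasing function on $[0,\infty)$. Suppose that*
$$\Big(\int\eta(r)^{-\frac p{N-p}}|\psi|^{\frac{Np}{N-p}}\Big)^{\frac{N-p}N}\le S\int|\nabla\psi|^p\qquad(\psi\in\mathrm{Lip}_c(\Omega)).$$
*Then the $p$-Green kernel of $\Omega$ with pole $o$ satisfies*
$$G_p^{\,p-1}\le C(N,p_0)\,S^{N/p}\,\eta(2r)\,r^{p-N}.$$
*In particular, (1.1) implies $G_p^{\,p-1}\le C(n,p_0)S_1^n\,r^{p-n}$ on $M\setminus\{o\}$. In that case $(1-p)\log G_p$ converges locally uniformly to the proper core as $p\to1$.*

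The last two assertions answer the two questions in [BMRSX, §1.1]. Keeping $p$ away from $n$ is necessary already in $\mathbb R^n$.

**Example.** On $\mathbb R^2\times\mathbb S^2$ consider $dt^2+f^2d\theta^2+h^2g_{\mathbb S^2}$, with $f=\operatorname{arsinh}t$ and $h=\varepsilon(1+f^2)^{-\delta}$. The Ricci eigenvalues are
$$-\frac{f''}f-2\frac{h''}h,\qquad-\frac{f''}f-2\frac{f'h'}{fh},\qquad\frac{1-h'^2}{h^2}-\frac{h''}h-\frac{f'h'}{fh}.$$
For $0<\delta\le1$ we have $f''\le0$, $f'h'\le0$ and $|h''/h|\le C\delta|f''/f|$. Hence $\mathrm{Ric}\ge0$ for small $\delta$ and $\varepsilon$. Here $V(s)\asymp s(\log s)^{1-4\delta}$ at infinity and $\inf_x|B_1(x)|=0$. So Theorem A applies, while (RD), (1.1) and Xu's conditions all fail.

**Method.** As $p\to1$, the linearization of $(\mathrm E_p)$ loses ellipticity in the direction of $\nabla w$. Energy estimates then control only derivatives along the level sets. The usual iteration would need a Sobolev inequality on those hypersurfaces; for a recent inequality of this kind under $\mathrm{Ric}\ge0$ and Euclidean volume growth, see [D].

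We use instead a quantitative form of the Murat–Tartar div–curl lemma [Mu]. Tangential derivatives control the curl of a certain 1-form, and the linearized equation controls the divergence of a certain vector field. Their pairing gives the gain needed for De Giorgi's iteration. Besides the ambient Sobolev inequality, this requires only the Bochner formula for 1-forms, in which only the Ricci tensor appears.

## 2. The local gradient estimate

In this section $C$ depends only on $n$. In §§2.1 and 2.3, balls have a common centre $x_1$, and integrals and norms refer to the measure $\mu=\mathrm{vol}/|B_1|$.

### 2.1. A div–curl inequality

Suppose $\mathrm{Ric}\ge-(n-1)$ on $B_{100}$. Saloff-Coste's local Sobolev inequality [SC, Theorem 3.1] gives $\chi=\chi(n)>1$ such that
$$\|\psi\|_{2\chi}\le C(\|\nabla\psi\|_2+\|\psi\|_2)\qquad\text{for }\psi\in W_0^{1,2}(B_2).$$
It follows from the doubling and Poincaré inequalities inside $B_{100}$, so only the curvature there matters. Put $\gamma=\frac12-\frac1{2\chi}$. By Hölder's inequality, for every measurable set $A$,
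$$\|\psi\|_{L^2(A)}\le C\mu(A)^\gamma\big(\|\nabla\psi\|_2+\|\psi\|_2\big).\tag{2.1}$$

**Lemma 2.1.** *Let $\omega$ be a Lipschitz 1-form and $Y$ a Lipschitz vector field on $M$, both vanishing outside a measurable set $A\subset B_1$. For every $\lambda>0$,*
$$\Big|\int\omega(Y)\Big|\le C\mu(A)^\gamma\Big(\|d\omega\|_2+\|\omega\|_2+\frac{\|\omega\|_\infty\|\omega\|_2}\lambda\Big)\|Y\|_2+\lambda\|\operatorname{div}Y\|_1.$$

*Proof.* Let $f\in W^{1,2}_0(B_2)$ solve $d^*df+f=d^*\omega$ weakly. Then $\|df\|_2^2+\|f\|_2^2\le\|\omega\|_2^2$, and $f\in W^{2,2}_{\rm loc}(B_2)$. On $B_2$, the form $\alpha=\omega-df$ satisfies
$$d\alpha=d\omega,\qquad d^*\alpha=f,\qquad\|\alpha\|_2\le2\|\omega\|_2.$$
Take $\zeta\in\mathrm{Lip}_c(B_2)$ with $0\le\zeta\le1$, $\zeta=1$ on $B_1$ and $|\nabla\zeta|\le2$. The integrated Bochner formula for $\beta=\zeta\alpha$ gives
$$\|\nabla\beta\|_2^2=\|d\beta\|_2^2+\|d^*\beta\|_2^2-\int\mathrm{Ric}(\beta,\beta)\le C\big(\|d\omega\|_2^2+\|\omega\|_2^2\big).$$
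Applying (2.1) to $|\beta|$ and to $f$, we obtain
$$\|\alpha\|_{L^2(A)}\le C\mu(A)^\gamma(\|d\omega\|_2+\|\omega\|_2),\qquad\|f\|_{L^2(A)}\le C\mu(A)^\gamma\|\omega\|_2.\tag{2.2}$$

Let $f_\lambda=\max\{-\lambda,\min\{f,\lambda\}\}$. Almost everywhere on $B_2$,
$$\omega=df_\lambda+\mathbf 1_{\{|f|\le\lambda\}}\,\alpha+\mathbf 1_{\{|f|>\lambda\}}\,\omega.$$
Pair this with $Y$ and integrate. After integration by parts, the first term contributes at most $\lambda\|\operatorname{div}Y\|_1$. The other two contribute at most
$$\big(\|\alpha\|_{L^2(A)}+\lambda^{-1}\|\omega\|_\infty\|f\|_{L^2(A)}\big)\|Y\|_2.$$
Now use (2.2). ∎

### 2.2. The Bochner formula

On $\{\nabla w\ne0\}$ set
$$v=|\nabla w|,\quad z=v^2,\quad\nu=\frac{\nabla w}v,\quad X=v^{p-1}\nu,\quad\mathcal A=v^{p-2}\big(I+(p-2)\,\nu\otimes\nu\big),$$
$$\mathcal Lf=\operatorname{div}(\mathcal A\nabla f)-p\langle X,\nabla f\rangle.$$
Then $\mathcal A\ge0$, $\mathcal A\nabla w=(p-1)X$ and $\nabla X=\mathcal A\circ\nabla^2w$. The equation reads $\operatorname{div}X=\operatorname{tr}(\mathcal A\nabla^2w)=v^p$.

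Apply the identity
$$\operatorname{div}(\nabla_ZX)=Z(\operatorname{div}X)+\operatorname{tr}(\nabla X\circ\nabla Z)+\mathrm{Ric}(X,Z)$$
with $Z=\nabla w$. Since $\nabla_ZX=\frac12\mathcal A\nabla z$ and $Z(v^p)=\frac p2\langle X,\nabla z\rangle$, we obtain the formula of [KN, Lemma 2.1]:
$$\tfrac12\mathcal Lz=\operatorname{tr}\big(\mathcal A(\nabla^2w)^2\big)+v^p\,\mathrm{Ric}(\nu,\nu).\tag{2.3}$$
By Cauchy–Schwarz, $v^{2p}\le\operatorname{tr}\mathcal A\cdot\operatorname{tr}(\mathcal A(\nabla^2w)^2)$. Also $\operatorname{tr}\mathcal A\le nv^{p-2}$. Hence
$$\mathcal Lz\ge2v^p\big(z/n+\mathrm{Ric}(\nu,\nu)\big).\tag{2.4}$$

### 2.3. Proof of Theorem B

Let $L\ge\max\{100,2n\}$ be an integer, to be fixed depending only on $n$. Put $\rho=\frac12(R^{-1}+\kappa)^{-1}$. We assume $\rho\,v(x_0)>4L$ and derive a contradiction.

**Step 1: normalization.** Let $x_1$ maximize $(\rho-d(x_0,\cdot))\,v$ on $\overline{B_\rho(x_0)}$. Put $d_1=\rho-d(x_0,x_1)$ and $v_1=v(x_1)$. Then $d_1v_1>4L$ and $\kappa d_1\le1$, and $v\le2v_1$ on $B_{d_1/2}(x_1)$.

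Multiply all distances by $v_1/2$. This preserves $(\mathrm E_p)$, and afterwards
$$z(x_1)=4,\qquad v\le4\ \text{ on }B_L,\qquad\mathrm{Ric}\ge-(n-1)L^{-2}\ \text{ on }B_L.$$
On $\{z\ge1\}\cap B_L$, inequality (2.4) gives
$$\mathcal Lz\ge v^pz/n.\tag{2.5}$$
On the same set we have $|X|\le4$ and $0\le\mathcal A\le I$. If $\xi^\top$ denotes the part of $\xi$ orthogonal to $\nu$, then also
$$|\xi^\top|^2\le4\langle\mathcal A\xi,\xi\rangle,\qquad(p-1)|\xi|^2\le4\langle\mathcal A\xi,\xi\rangle,\qquad|\mathcal A\xi|^2\le\langle\mathcal A\xi,\xi\rangle.\tag{2.6}$$

Let $k\ge1$, $y=(z-k)_+$, $q\ge1$ and $0\le\phi\in\mathrm{Lip}_c(B_L)$. The function $y$ vanishes near the critical set of $w$, and expressions containing it are extended by zero there. Multiplying (2.5) by $y^q\phi^2$ and integrating by parts gives
$$\begin{aligned}\frac1n\int v^pzy^q\phi^2\le{}&-q\int y^{q-1}\phi^2\langle\mathcal A\nabla y,\nabla y\rangle-2\int y^q\phi\langle\mathcal A\nabla y,\nabla\phi\rangle\\&+\frac p{q+1}\int y^{q+1}\big(v^p\phi^2+2\phi\langle X,\nabla\phi\rangle\big).\end{aligned}$$
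Using Young's inequality and $y\le z$, we get
$$\Big(\frac1n-\frac2{q+1}\Big)\int v^py^{q+1}\phi^2+\frac q2\int y^{q-1}\phi^2\langle\mathcal A\nabla y,\nabla y\rangle\le\int y^{q+1}\big(2|\nabla\phi|^2+8\phi|\nabla\phi|\big).\tag{2.7}$$

**Step 2: the set $\{z>2\}\cap B_1$ is small.** Take $k=1$ and $q=4n-1$, and put $I_j=\int_{B_j}y^{4n}$. For $1\le j\le L-2$, use $\phi=\min\{1,(j+1-d(x_1,\cdot))_+\}$ in (2.7). This gives
$$I_j\le20n\,(I_{j+1}-I_j).$$
So $I_j\le\theta I_{j+1}$, where $\theta=\frac{20n}{20n+1}<1$. We have $y\le15$, and $\mu(B_L)\le CL^n$ by Bishop–Gromov. Therefore
$$\mu\big(\{z>2\}\cap B_1\big)\le I_1\le CL^n\theta^L.\tag{2.8}$$

**Step 3: a De Giorgi inequality.** Let $2\le k<k'\le3$ and $\frac12\le s'<s\le1$. Put
$$y=(z-k)_+,\qquad A=\{z>k\}\cap B_s,\qquad m=\mu(A)\le1,\qquad D=\frac1{s-s'}.$$
We claim that
$$(k'-k)^3\,\mu\big(\{z>k'\}\cap B_{s'}\big)\le CD^2m^{1+\gamma/2}.\tag{2.9}$$

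We may assume $m>0$. Choose $0\le\phi\le1$ with $\phi=1$ on $B_{s'}$, $\phi=0$ outside $B_s$ and $|\nabla\phi|\le D$. By (2.7) with $q=1$, and by (2.6),
$$\|\phi(\nabla y)^\top\|_2+\sqrt{p-1}\,\|\phi\nabla y\|_2+\|\phi\,\mathcal A\nabla y\|_2\le CD\,m^{1/2}.\tag{2.10}$$
Define
$$\omega=\phi\,y\,dw,\qquad Y_0=p\,y^2X-2y\,\mathcal A\nabla z,\qquad Y=\phi^2Y_0.$$
Both $\omega$ and $Y$ are Lipschitz and vanish outside $A$.

The form $d\omega=d(\phi y)\wedge dw$ involves only the tangential gradient of $\phi y$. So (2.10) gives
$$\|\omega\|_\infty\le C,\qquad\|\omega\|_2+\|d\omega\|_2+\|\phi Y_0\|_2+\|Y\|_2\le CD\,m^{1/2}.$$

By (2.5), almost everywhere on $B_L$,
$$\operatorname{div}Y_0=p\,y^2v^p-2y\,\mathcal Lz-2\langle\mathcal A\nabla y,\nabla y\rangle\le p\,y^2v^p.$$
Hence $\operatorname{div}Y\le(C+2D\phi|Y_0|)\mathbf 1_A$. Since $\int\operatorname{div}Y=0$, it follows that
$$\|\operatorname{div}Y\|_1=2\int(\operatorname{div}Y)_+\le CD^2m.$$
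Lemma 2.1 with $\lambda=m^{\gamma/2}$ now yields
$$\int\omega(Y)\le CD^2m^{1+\gamma/2}.\tag{2.11}$$

On the other hand, $\mathcal A\nabla w=(p-1)X$ gives
$$\omega(Y)=p\,v^p\phi^3y^3-2(p-1)\,\phi^3y^2\langle X,\nabla y\rangle.$$
By (2.1) and (2.10), the integral of the last term has absolute value at most
$$\begin{aligned}C(p-1)\|\phi y\|_2\|\phi\nabla y\|_2&\le Cm^\gamma(p-1)\big(\|\nabla(\phi y)\|_2+\|\phi y\|_2\big)\|\phi\nabla y\|_2\\&\le CD^2m^{1+\gamma}.\end{aligned}$$
Together with (2.11), this gives $\int\phi^3y^3\le CD^2m^{1+\gamma/2}$, which proves (2.9).

**Step 4: iteration.** Let $k_i=3-2^{-i}$, $s_i=\frac12(1+2^{-i})$ and $m_i=\mu(\{z>k_i\}\cap B_{s_i})$. By (2.9),
$$m_{i+1}\le C\,32^i\,m_i^{1+\gamma/2}.$$
So $m_i\to0$ provided $m_0\le\varepsilon_0(n)$. By (2.8), this holds once $L=L(n)$ is large. Then $z\le3$ on $B_{1/2}$ by continuity, contradicting $z(x_1)=4$. ∎

### 2.4. Proof of Corollary C

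We apply Theorem B on smaller balls centred at the points of $B_{R/2}(x_0)$.

1. A $p$-harmonic function is $C^1$ by [T], and it is smooth off its critical set. So Theorem B applies to $(1-p)\log u$.

2. The function $w(x)-\varepsilon t$ on $B_R(x_0)\times\mathbb R$ has no critical points and solves $(\mathrm E_1)$, as observed in [HI]. Apply Theorem B in $M\times\mathbb R$.

3. Local Lipschitz bounds pass to locally uniform limits. A proper flow from a smooth bounded set $E$ is, outside $\overline E$, a locally uniform limit of solutions of the equation in item 2 [HI, proof of Theorem 3.1]. This settles the case needed for Theorem A. By [CL, Corollary 1.4], an arbitrary weak IMCF is, on each relatively compact subdomain, a uniform limit as $p\to1$ of functions $(1-p)\log u_p$ with $u_p>0$ $p$-harmonic. Item 1 then applies. ∎

## 3. Green kernels and cores

### 3.1. Known facts

We use the following facts about weak IMCF.

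* **(W1)** If $p_j\to1$, a locally uniform limit of locally equi-Lipschitz solutions of $(\mathrm E_{p_j})$ is a weak IMCF [Mo], [KN, §4].
* **(W2)** If a proper weak IMCF exists outside some compact set, then there is a proper flow from every nonempty smooth bounded open set $E$. It is unique outside $E$ [HI, Theorem 3.1].
* **(W3)** If $u,u'$ are weak IMCFs on an open set $U$ and $\{u'>u\}\Subset U$, then $u'\le u$ [HI, Theorem 2.2]. Also, $\min\{u',T\}$ is a weak IMCF for every $T$.
* **(W4)** For a proper flow $w_E$ and $t>0$, the set $\{w_E<t\}$ is outward minimizing. Its perimeter is $ce^t$, with $c>0$ independent of $t$ [HI, Property 1.4 and Lemma 1.6].

Let $u,u'$ be weak IMCFs outside a compact set $K$. Applying (W3) to $\min\{u',T\}-\varepsilon$ shows that
$$u\text{ proper and }\limsup_{x\to\partial K}(u'-u)\le0\quad\Longrightarrow\quad u'\le u.\tag{3.1}$$
In particular, a proper core is unique.

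From now on, balls with no centre indicated are centred at $o$, and $\Sigma_s=\{r=s\}$. Let $1<p<n$. A smooth bounded domain $\Omega\ni o$ has a Dirichlet Green kernel $G$ [Ho]. It is positive and $p$-harmonic in $\Omega\setminus\{o\}$, vanishes continuously on $\partial\Omega$, and satisfies
$$\int|\nabla G|^{p-2}\langle\nabla G,\nabla\psi\rangle=\psi(o)\qquad(\psi\in\mathrm{Lip}_c(\Omega)).$$
The kernel of a general domain is the increasing limit of such kernels along an exhaustion, when this limit is finite. We use the normalization
$$w=(1-p)\log\frac G{p-1},\qquad w(o)=-\infty.\tag{3.2}$$

By the Kichenassamy–Véron asymptotics ([MRS, Theorem 2.4], with proof in [BMRSX, Appendix A]),
$$e^w\sim\sigma(n-p)^{p-1}r^{n-p},\qquad|\nabla w|\sim\frac{n-p}r\qquad\text{at }o.\tag{3.3}$$

Choose $R,k>0$ with $|\mathrm{Sec}|\le k^2$ on $B_R$ and $R<\min\{\mathrm{inj}(o),\pi/(2k)\}$. Put
$$a_+(s)=\sigma\big(k^{-1}\sinh ks\big)^{n-1},\qquad a_-(s)=\sigma\big(k^{-1}\sin ks\big)^{n-1}.$$
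If $\overline{B_R}\subset\Omega$, comparison with the model kernels [MRS, Corollary 2.8] gives
$$\int_r^Ra_+^{-\frac1{p-1}}\,ds\le G\le\int_r^Ra_-^{-\frac1{p-1}}\,ds+\max_{\Sigma_R}G\qquad\text{on }B_R\setminus\{o\}.\tag{3.4}$$

### 3.2. Consequences

Let $\Omega$ be smooth and bounded. Testing the equation for $G$ with truncations of $G$ gives $\int_{\{a<G<b\}}|\nabla G|^p=b-a$ for $0<a<b$. Hence, with $\ell=(p-1)e^{-t/(p-1)}$,
$$\int_{\{w<t\}}|\nabla w|^p=(p-1)^p\int_\ell^\infty s^{-p}\,ds=e^t.\tag{3.5}$$
In particular $w\in W^{1,p}_{\rm loc}(\Omega)$.

Testing $(\mathrm E_p)$ with $\phi^p$ gives $\int\phi^p|\nabla w|^p\le p^p\int|\nabla\phi|^p$ for $0\le\phi\in\mathrm{Lip}_c(\Omega\setminus\{o\})$. This extends to $\mathrm{Lip}_c(\Omega)$, because a point has zero $p$-capacity. Thus
$$\int_{B_s}|\nabla w|^p\le p^ps^{-p}\,V(2s)\qquad\text{if }\overline{B_{2s}}\subset\Omega.\tag{3.6}$$

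The maximum principle for $G$ gives
$$w\ge\inf_{\Sigma_s\cap\Omega}w\ \text{ on }\Omega\setminus B_s,\qquad\qquad w\le\max_{\Sigma_s}w\ \text{ on }B_s\ \text{ if }\overline{B_s}\subset\Omega.\tag{3.7}$$

**Lemma 3.1.** *Let $p_j\to1$, and let $\Omega_j$ be domains increasing to $M$, possibly all equal to $M$. Define $w_j$ by (3.2) from the $p_j$-Green kernel of $\Omega_j$. Suppose that on each compact subset of $M\setminus\{o\}$ the $w_j$ are uniformly bounded below for large $j$. Then a subsequence converges locally uniformly to a core.*

*Proof.* As $p\to1$, we have $(p-1)^{p-1}\to1$. Since $a_\pm$ are increasing, we also have, for $0<r<R$,
$$\Big(\int_r^Ra_\pm^{-1/(p-1)}\,ds\Big)^{p-1}\to\frac1{a_\pm(r)}.$$
So (3.4) bounds $w_j$ from above at each point of $B_R\setminus\{o\}$. By Corollary C(1), the $w_j$ are locally equi-Lipschitz on the connected set $M\setminus\{o\}$. A subsequence therefore converges locally uniformly, and the limit $w$ is a weak IMCF by (W1).

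Raising (3.4) to the power $p_j-1$ and passing to the limit gives
$$\min\Big\{a_-(r),\ \min_{\Sigma_R}e^w\Big\}\le e^w\le a_+(r)\qquad\text{on }B_R\setminus\{o\}.$$
Hence $e^w\sim\sigma r^{n-1}$ at $o$. ∎

## 4. Proofs of Theorems D and A

### 4.1. Proof of Theorem D

By (W2), (b) implies (c) for every initial set.

Suppose (c) holds for one initial set, and fix $t>0$. By (W4), every sufficiently large ball has perimeter at least $ce^t$. The coarea formula gives $\liminf_{s\to\infty}V(s)/s\ge ce^t$. Since $t$ is arbitrary, $V(s)/s\to\infty$.

Now assume $V(s)/s\to\infty$, so that $\Theta$ is positive and tends to infinity. The manifold may have no global Green kernel for any $p>1$. We therefore use Dirichlet kernels, as in the local construction of [AFNP, §3].

Take an exhaustion by smooth bounded domains $\Omega_j\ni o$. Choose $p_j\in(1,\frac32]$ with
$$p_j\to1,\qquad|\Omega_j|^{p_j-1}\to1,$$
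and define $w_j$ by (3.2). Fix $s>0$, take $j$ so large that $\overline{B_{8s}}\subset\Omega_j$, and write $p=p_j$. The constants below depend only on $C_D$ and $C_P$.

**Oscillation on spheres.** For $x\in\Sigma_s$ we have
$$\operatorname*{osc}_{B_{s/8}(x)}w_j\le C.\tag{4.1}$$
If $\mathrm{Ric}\ge0$, this follows from Corollary C(1). Under (PI), it is the Harnack inequality of [MRS, Theorem 3.4]: a positive $p$-harmonic function $u$ on $B_{6\rho}(x)$, with $1<p\le\frac32$, satisfies
$$\sup_{B_\rho(x)}u\le C^{1/(p-1)}\inf_{B_\rho(x)}u.$$
The local Sobolev inequality assumed there follows from (PI); see [BMRSX, §2.1]. This Harnack inequality is independent of [MRS, Theorem 3.6].

By (PI), Hölder's inequality and (3.6),
$$\frac1{V(2s)}\int_{B_{2s}}|w_j-(w_j)_{B_{2s}}|\le Cs\Big(\frac1{V(4s)}\int_{B_{4s}}|\nabla w_j|^p\Big)^{1/p}\le C.$$
Since $B_{s/8}(x)\subset B_{2s}\subset B_{4s}(x)$, the first two of these balls have comparable volumes. So (4.1) gives $|w_j(x)-(w_j)_{B_{2s}}|\le C$ for every $x\in\Sigma_s$. Hence
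$$\operatorname*{osc}_{\Sigma_s}w_j\le C.\tag{4.2}$$

**Upper bound.** Let $t=\min_{\Sigma_s}w_j$. By (3.7), $\{w_j<t\}\subset B_s$. So (3.5) and (3.6) give $e^t\le Cs^{-p}V(s)$. By (4.2) and (3.7),
$$e^{w_j}\le Cs^{-p_j}V(s)\qquad\text{on }\overline{B_s}.\tag{4.3}$$

**Lower bound.** Let $x\in\Sigma_s$. We first show that every bounded set $F\supset B_{s/8}(x)$ of finite perimeter satisfies $P(F)\ge c\,\Theta(s)$.

The ratio $|F\cap B_\tau(x)|/|B_\tau(x)|$ is continuous in $\tau$, equals $1$ at $\tau=s/8$, and tends to $0$ at infinity. So it equals $\frac12$ for some $\tau\ge s/8$. Apply (PI) to $\mathbf 1_F$, by approximation, and use $B_{8\tau}\subset B_{16\tau}(x)$. This gives
$$P(F)\ge\frac{|B_{2\tau}(x)|}{2C_P\tau}\ge c\,\frac{V(8\tau)}{8\tau}\ge c\,\Theta(s).$$

Now let $t=\sup_{B_{s/8}(x)}w_j$ and $\psi=\min\{1,(t+1-w_j)_+\}$. Then $\psi\in\mathrm{Lip}_c(\Omega_j)$ and $\psi=1$ on $B_{s/8}(x)$. The coarea formula, Hölder's inequality and (3.5) give
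$$c\,\Theta(s)\le\int|\nabla\psi|\le|\Omega_j|^{1-1/p}e^{(t+1)/p}.$$
By (4.1),
$$e^{w_j}\ge c\,|\Omega_j|^{1-p_j}\,\Theta(s)^{p_j}\qquad\text{on }\Sigma_s.\tag{4.4}$$

**Conclusion.** By (4.4) and Lemma 3.1, a subsequence of $w_j$ converges to a core $w$. Passing to the limit in (4.3) and (4.4) gives
$$c\,\Theta(r)\le e^w\le C\,V(s)/s\qquad\text{for all }s\ge r.$$
This is the claimed estimate, and it shows that $w$ is proper. Uniqueness follows from (3.1). ∎

### 4.2. Proof of Theorem A

**The equivalences and (1.2).** We recall the Calabi–Yau volume argument. Let $t\ge3s$, and choose $x$ with $r(x)=\ell:=(t-s)/2$. Then
$$B_s\subset B_{\ell+s}(x)\setminus B_{\ell-s}(x),\qquad B_{\ell+s}(x)\subset B_t.$$
By Bishop–Gromov,
$$V(s)\le\Big(1-\Big(\frac{\ell-s}{\ell+s}\Big)^n\Big)V(t)\le\frac{4ns}t\,V(t).$$
The inequality $V(s)\le 4ns\,V(t)/t$ is trivial for $s\le t\le3s$. Therefore
$$\frac{V(s)}{4ns}\le\Theta(s)\le\frac{V(s)}s.$$
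Since $\Theta$ is nondecreasing, (a) is equivalent to $V(s)/s\to\infty$. Theorem D now gives the equivalences, uniqueness and (1.2).

The bound $|\nabla w|\le C/r$ follows by applying Corollary C(1) to the approximations $w_j$ of §4.1. The estimates (1.4) follow from (3.1) and Corollary C(3).

**The second bound in (1.3).** The proof in [MRS] uses global Green kernels, so we give a different one. Fix $T\in\mathbb R$ and $\lambda>0$, and write $p=p_j$. Set
$$\zeta(t)=e^{\lambda(t-T)},\qquad\psi(t)=\frac t{n-p}-\zeta(t),\qquad Q=|\nabla w_j|\,e^{\psi(w_j)}.$$

We claim that for large $j$, the function $Q$ has no positive local maximum in $\{-\infty<w_j<T+1\}$. Use the notation of §2.2 for $w_j$. At such a maximum,
$$\nabla z=-2\psi'z\,\nabla w_j,\qquad\text{that is,}\qquad\nabla^2w_j(\nu)=-\psi'v^2\nu.$$
By the equation, the trace of $\nabla^2w_j$ on $\nu^\perp$ is $v^2(1+(p-1)\psi')$. So (2.3) and $\mathrm{Ric}\ge0$ give
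$$\frac{\mathcal Lz}{2z}\ge v^p\Big[\frac{(1+(p-1)\psi')^2}{n-1}+(p-1)\psi'^2\Big].$$
At this point we also have
$$\mathcal L\log v=\frac{\mathcal Lz}{2z}-2(p-1)\psi'^2v^p,\qquad\mathcal L\big(\psi(w_j)\big)=v^p\big((p-1)\psi''-\psi'\big).$$
Consequently
$$\begin{aligned}0\ge v^{-p}\mathcal L\log Q&\ge\frac{(1+(p-1)\psi')^2}{n-1}-(p-1)\psi'^2-\psi'+(p-1)\psi''\\&=\zeta'\Big[1-(p-1)\Big(\frac{n-p}{n-1}\,\zeta'+\lambda\Big)\Big].\end{aligned}$$
Since $0<\zeta'\le\lambda e^\lambda$ there, the last expression is positive for large $j$. This proves the claim.

By (3.3), the limit of $Q$ at $o$ is
$$q_j=(n-p)\big(\sigma(n-p)^{p-1}\big)^{\frac1{n-p}},\qquad\text{and}\qquad q_j\to(n-1)\,\sigma^{\frac1{n-1}}.$$
Choose $s_0<s_1$ with $w<T$ on $\Sigma_{s_0}$ and $w>T+2$ on $\Sigma_{s_1}$. By (3.7), for large $j$ the level set $\{w_j=T+1\}$ lies between these two spheres. On that level set, Corollary C(1) gives $Q\le C_Te^{-e^\lambda}$, with $C_T$ independent of $j$ and $\lambda$.

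Thus, for $\lambda$ large and then $j$ large, $Q\le q_j$ on $\{-\infty<w_j<T+1\}$. In particular,
$$\big|\nabla e^{w_j/(n-p_j)}\big|\le\frac{q_j}{n-p_j}\exp(e^{-\lambda})\qquad\text{on }\{-\infty<w_j<T-1\}.$$
Let $j\to\infty$, then $\lambda\to\infty$, and finally $T\to\infty$. We obtain $|\nabla e^{w/(n-1)}|\le\sigma^{1/(n-1)}$ a.e., which is the required bound. ∎

## 5. Proof of Theorem E

By exhaustion, we may assume that $\Omega$ is smooth and bounded. Define $w$ by (3.2). Then
$$\operatorname{div}\big(e^{-w}|\nabla w|^{p-2}\nabla w\big)=0\qquad\text{on }\Omega\setminus\{o\}.\tag{5.1}$$
We raise the lower bound for $w$ by one unit at a time. At each step the weight $e^{-w}$ varies by at most a factor $e^2$ on the relevant set, so the constants stay bounded as $p\to1$.

Fix $x\in\Omega\setminus\{o\}$. Put $r_0=r(x)$ and $S'=S\,\eta(2r_0)^{p/N}$. Since $\eta$ is nondecreasing,
$$\|\psi\|^p_{L^{Np/(N-p)}(B_{2r_0})}\le S'\int|\nabla\psi|^p\qquad(\psi\in\mathrm{Lip}_c(\Omega)).\tag{5.2}$$
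Constants in this section depend only on $N$ and $p_0$. For a large constant $C_1$, set
$$\delta(t)=C_1\big(S'^{N/p}e^t\big)^{1/(N-p)}.$$

**Claim.** *Suppose $s>0$, $s+\delta(t)\le r_0$, and $w\ge t$ on $\Omega\setminus B_s$. Then $w\ge t+1$ on $\Omega\setminus B_{s+\delta(t)}$.*

*Proof.* Write $\delta=\delta(t)$, and set
$$U_i=\Big\{|r-s-\delta|<\tfrac\delta2(1+2^{-i})\Big\},\qquad k_i=t+1+2^{-i},\qquad a_i=|U_i\cap\{w<k_i\}|.$$
Then $U_i\subset B_{2r_0}\setminus B_s$. Let $y=(k_i-w)_+$, which vanishes near $\partial\Omega$. Choose $0\le\phi\le1$ with $\phi=1$ on $U_{i+1}$, $\phi=0$ outside $U_i$ and $|\nabla\phi|\le2^{i+2}/\delta$.

Testing (5.1) with $y\phi^p$ gives
$$\int e^{-w}\phi^p|\nabla y|^p\le p^p\int e^{-w}y^p|\nabla\phi|^p.$$
On $U_i\cap\{y>0\}$ we have $t\le w\le t+2$. Hence
$$\int|\nabla(\phi y)|^p\le C\,2^{ip}\delta^{-p}a_i.$$
By (5.2),
$$a_{i+1}^{1-p/N}\le C\,4^{ip}S'\delta^{-p}a_i.$$
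In terms of $b_i=S'^{N/p}\delta^{-N}a_i$, this reads
$$b_{i+1}\le\big(C\,4^{ip}\,b_i\big)^{N/(N-p)}.$$
The exponent lies in $[\frac N{N-1},\frac N{N-p_0}]$. So $b_i\to0$ provided $b_0\le\varepsilon_0(N,p_0)$.

To estimate $b_0$, apply (5.2) to $\min\{1,(t+3-w)_+\}$ and use (3.5). This gives $a_0\le(S'e^{t+3})^{N/(N-p)}$, and therefore
$$b_0\le e^{3N/(N-p)}C_1^{-N}.$$
This is at most $\varepsilon_0$ when $C_1$ is large. Then $w\ge t+1$ on $\Omega\cap\{|r-s-\delta|<\delta/2\}$, and (3.7) proves the claim. ∎

Choose $T$ with $N\delta(T)=r_0/2$. Then
$$\sum_{k\ge1}\delta(T-k)=\frac{\delta(T)}{e^{1/(N-p)}-1}\le\frac{r_0}2.$$
Since $G$ is bounded outside $B_{r_0/2}$, we have $w\ge T-k_0$ there for some integer $k_0\ge1$. Apply the claim successively with $t=T-k_0,\dots,T-1$. This gives
$$e^{w(x)}\ge e^T=\Big(\frac{r_0}{2NC_1}\Big)^{N-p}\frac1{S^{N/p}\,\eta(2r_0)}.$$
Since $G^{p-1}=(p-1)^{p-1}e^{-w}$, the decay estimate follows.

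Finally, assume (1.1). Applying it to $|\psi|^{p(n-1)/(n-p)}$ gives the hypothesis of the theorem with
$$\Omega=M,\qquad N=n,\qquad\eta=1,\qquad S=\Big(\frac{S_1\,p\,(n-1)}{n-p}\Big)^p.$$
So the functions $w_p$ defined by (3.2) satisfy $e^{w_p}\ge c(n,p_0)\,S_1^{-n}r^{n-p}$.

By Lemma 3.1, every sequence $p_j\to1$ has a subsequence along which $w_{p_j}$ converges to a core. The lower bound makes this core proper, so it is unique by (3.1). Hence the whole family $w_p$ converges. The function $(1-p)\log G_p$ differs from $w_p$ by the constant $(p-1)\log(p-1)$, which tends to zero. ∎
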